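# A Short Proof of the Optimality of XOR-based Policies for the 4-User Broadcast Erasure Channel with Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Athanasiadou, Gatzianas, Georgiadis and Tassiulas showed that instantly decodable XOR coding with backpressure scheduling attains the capacity region of the broadcast erasure channel with feedback, for four users and i.i.d. erasures. Their proof solves a linear program for arbitrary arrival rates with the help of computer algebra. We give a proof by hand. A scaling argument reduces the problem to equal rates, where one recursion and one inequality suffice. Decodability, the stability of backpressure and the outer bounds are also proved directly.

## I. Introduction

The capacity region of the symmetric Broadcast Erasure Channel (BEC) with feedback and one unicast session per user was found in [2] and [3], using linear codes that are decoded in blocks. XOR operations with instant decoding suffice for two users [4] and, under i.i.d. erasures, for three [5]. Athanasiadou, Gatzianas, Georgiadis and Tassiulas [1] built an XOR scheme for any number of users. Their main result [1, Theorem 4] is that it is optimal for four users and i.i.d. erasures, even with a restricted set of coding choices.

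The proof in [1], the only one we know of, uses a network stability theorem from [6] to obtain a linear program. It then works through seven types of queues with four unrelated arrival rates. Symbolic computation identifies the binding constraints and produces closed forms, whose signs and sum are then checked.

Several of our ingredients come from earlier work. The coding scheme is that of [1], and Lemma 3 recasts the cut argument of [1] as a count. The schemes of [2], [3] already give each set of users the time needed by its most demanding member, and [7] studies the symmetric channel through its equal-rate point. Those works allow arbitrary linear combinations, so they need not pack stored packets into decodable XORs. The drift argument follows [9], [6], and the entropy argument is the degraded-channel method of [1]–[3]. Dummy packets are a standard device; see [8].

The simplification has three parts.

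1. A solution for equal rates gives one for all rates, by a scaling that preserves each constraint term by term.
2. For equal rates, all constraints are instances of one recursion, which never has to be solved. The total time follows by adding constraints.
3. The supporting results have short direct proofs. No lemma of [1] and no theorem of [6] is used.

Two phrases in [1] need interpretation. We read the backpressure policy as acting on the virtual network in which [1] analyzes it, and we also give a version for the real queues. Section VII shows that a stricter reading makes the claim false. We read the gap "$O(2^{-L})$" as the bound of [1, Theorem 2] that it refers to, and we prove a sharp form of that bound.

Sections II and III recall the model and the scheme. Section IV reduces stability to linear inequalities, and Section V gives the outer bounds. Section VI solves the inequalities and ends with the theorem. Section VII discusses empty queues, and the Appendix contains the entropy calculation.

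## II. System model and notation

A transmitter sends at most one $L$-bit packet per slot to users $1,2,3,4$. The arrival vectors $\boldsymbol A(t)$ of *native* packets for the four users are i.i.d. with finite mean $\boldsymbol\lambda$.

A transmission is received by a random set $\mathcal S$, which contains each user independently with probability $q=1-\epsilon$, where $0\le\epsilon<1$. These sets are independent across slots and independent of the arrivals. The transmitter learns $\mathcal S$ at the end of the slot. As in [1, Theorem 4], header overhead is ignored. Define

$$
\rho(\boldsymbol\lambda)=\max_\sigma\sum_{k=1}^4\frac{\lambda_{\sigma(k)}}{1-\epsilon^k},\qquad
\mathcal C_u=\{\boldsymbol\lambda\ge \boldsymbol 0:\rho(\boldsymbol\lambda)\le1\},
$$

where $\sigma$ ranges over the orderings of the users.

In the *standard* BEC every slot carries a packet. In the *extended* BEC a slot may be idle, and all users notice this. Their capacity regions, in bits per slot, are $\mathcal C_{\rm std}$ and $\mathcal C_{\rm ext}$. For these regions, ignoring overhead means that all users hear the feedback, as in [2].

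## III. The network coding scheme

### A. Queues and controls

There is a queue $Q_{\mathcal D}^{\mathcal L}$ for each pair of disjoint sets of *destinations* $\mathcal D\neq\emptyset$ and *listeners* $\mathcal L$, where $\mathcal L=\emptyset$ is allowed only if $|\mathcal D|=1$. We call $\mathcal W=\mathcal D\cup\mathcal L$ the *support* of the queue and $|\mathcal W|$ its *level*. Arrivals for user $i$ join $Q_i=Q_{\{i\}}^\emptyset$. A stored packet $p$ carries one *token* for each destination $i$, naming a native packet $p(i)$ that $i$ still needs.

A *control* is a set of queues $Q_{\mathcal D_r}^{\mathcal L_r}$, $1\le r\le\nu$, with $\mathcal D_r\subseteq\mathcal L_s$ for all $r\ne s$. It takes one packet $p_r$ from each queue and sends $p=\bigoplus_r p_r$. The sets $\mathcal D_r$ are disjoint, and their union $\mathcal D$ satisfies

$$
\textstyle\bigcap_r\mathcal W_r=\mathcal D\cup\bigcap_r\mathcal L_r. \tag{1}
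$$

A control is *full on* $\mathcal W$ if all its queues have support $\mathcal W$ and their destination sets partition $\mathcal W$.

Let $\mathcal I_0$ be the restricted set of controls tabulated in [1, Section VI]. It consists of the controls whose queues have a common support, except those made of exactly two level-4 queues with destination sets of sizes 2 and 1. In particular, it contains all full controls and all single-queue controls.

### B. Packet movement

After a transmission, the tokens of the users in $\mathcal D\cap\mathcal S$ leave the system. The other tokens follow their packets. The movement rules of [1] can be written as two cases.

1. If $\mathcal S\not\subseteq\bigcup_r\mathcal W_r$ and $|\mathcal S\cup\bigcap_r\mathcal W_r|>\max_r|\mathcal W_r|$, the packets $p_r$ are replaced by $p$, with support $\mathcal S\cup\bigcap_r\mathcal W_r$ and destinations $\mathcal D-\mathcal S$.
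2. Otherwise, each $p_r$ gets support $\mathcal W_r\cup\tilde{\mathcal S}$ and destinations $\mathcal D_r-\mathcal S$. Here $\tilde{\mathcal S}$ consists of the users in $\mathcal S\cap\bigcup_s\mathcal W_s$ that lie in at least $\nu-1$ of the sets $\mathcal L_s$.

Packets without destinations are discarded. We will use two immediate consequences.

- **(P1)** A transmitted token with support $\mathcal W$ either leaves or gets a support contained in $\mathcal W\cup\mathcal S$.
- **(P2)** Let all queues of the control have support $\mathcal W$. If $\mathcal S\subseteq\mathcal W$, each $p_r$ keeps its support and gets listeners $\mathcal L_r\cup\mathcal S$. Otherwise the packets merge into one with support $\mathcal W\cup\mathcal S$ and destinations $\mathcal D-\mathcal S$. For a full control, the merged packet has listener set $\mathcal S$.

**Lemma 1.** *Each user in $\mathcal D\cap\mathcal S$ decodes its native packet on reception.*

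*Proof.* Put $p(i)=0$ when $i$ is a listener of $p$. We show by induction on time that each user $i$ in the support of a stored packet $p$ knows $p\oplus p(i)$. This is trivial for a new arrival.

In a transmission, a user $i\in\bigcap_r\mathcal W_r$ knows every $p_r\oplus p_r(i)$. Hence it knows $p\oplus p(i)$, where $p(i)=\bigoplus_r p_r(i)$. By (1), a user in $\mathcal D\cap\mathcal S$ therefore recovers $p(i)$, and then every $p_r$. Rule 1 preserves the invariant because all users in $\mathcal S$ know $p$. Rule 2 preserves it because a user in $\tilde{\mathcal S}$ knows $p$ and all but at most one of the $p_r$, and so knows all of them. ∎

## IV. Stabilizing scheduling policies

### A. Stability and balance

A policy in the class $\Pi$ decides anew in each slot, using the past and possibly randomization, either to idle or to apply a control whose queues are nonempty. The system is *stable* if its backlog $B(t)$ satisfies
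$$\lim_{b\to\infty}\limsup_{t\to\infty}\Pr(B(t)>b)=0.$$
It does not matter whether $B$ counts packets or tokens. The stability region of a policy is the closure of the set of rates at which it is stable. The region $\mathcal R_\Pi$ is the closure of the union of these regions over $\Pi$.

Let $n_I(Q)$ be the expected number of packets placed in queue $Q$ after one use of control $I$. A transmitted packet that stays in $Q$ counts as placed there. We seek weights $\phi_I\ge0$ on the full controls such that

$$
\lambda(Q)+\sum_I\phi_I\,n_I(Q)\le\sum_{I\ni Q}\phi_I\qquad\text{for every queue }Q, \tag{2}
$$

where $\lambda(Q_i)=\lambda_i$ and $\lambda(Q)=0$ for the other queues.

### B. Backpressure

A *virtual queue* $m=(Q,i)$ holds the tokens of user $i$ at $Q$. Let $K_m$ be its length, and write $K_i$ for $K_{(Q_i,i)}$. For a control $I\ni Q$, put
$$d_m(I)=K_m-\mathbb E K_{m'},$$
where $m'$ is the virtual queue to which the rules send the token, and $K_{m'}=0$ if the token leaves. Summing over the virtual queues of $I$, define
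$$\Delta(I)=\sum_m d_m(I),\qquad C(I)=\sum_m\max\{d_m(I),0\}.$$
We treat two policies together. Both break ties by a fixed rule.

- **Policy $\pi^*$** is Algorithm 1 of [1]. It chooses $I\in\mathcal I_0$ maximizing $C(I)$. As in the analysis of [1], it acts on the virtual network, where a selected queue need not send. A token is sent from $m$ exactly when $d_m(I)>0$, which implies $K_m>0$.
- **Policy $\pi^\circ$** acts on the real queues. It chooses $I\in\mathcal I_0$ maximizing $\Delta(I)$, puts an all-zero packet with dummy tokens into each empty queue of $I$, and transmits. Dummy tokens are counted and moved like the others.

**Lemma 2.** *If (2) has a solution with $\Phi=\sum_I\phi_I<1$, then $\pi^*$, $\pi^\circ$ and some policy in $\Pi$ are stable.*

*Proof.* For a real vector $\boldsymbol K\ge\boldsymbol0$, let $\Delta^*(\boldsymbol K)=\max_{I\in\mathcal I_0}\Delta(I)$. Suppose $\boldsymbol K\neq\boldsymbol0$. Among the queues with a positive counter, take one of highest level and, subject to that, with fewest destinations. When this queue is used alone, each token leaves with probability $q$. Otherwise, by (P2), it stays or moves to a zero counter. Thus $\Delta^*(\boldsymbol K)>0$. Continuity and homogeneity give $\Delta^*(\boldsymbol K)\ge c\|\boldsymbol K\|$ for some $c>0$, with the Euclidean norm.

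Multiply (2) by the sum of the counters of $Q$ and add over $Q$. This gives
$$\sum_i\lambda_iK_i\le\sum_I\phi_I\Delta(I)\le\Phi\,\Delta^*(\boldsymbol K).$$

Let $\boldsymbol\xi$ be the one-slot increment of the Markov chain $\boldsymbol K(t)$ from state $\boldsymbol K$. Under $\pi^*$, we have $\mathbb E[\boldsymbol K\cdot\boldsymbol\xi]=\sum_i\lambda_iK_i-\max_I C(I)$. Under $\pi^\circ$ the same holds with $\Delta$ in place of $C$, since dummies are inserted only at zero counters. As $C\ge\Delta$, in both cases
$$\mathbb E[\boldsymbol K\cdot\boldsymbol\xi]\le-(1-\Phi)c\|\boldsymbol K\|.$$

Concavity of the square root and the triangle inequality give
$$\|\boldsymbol K+\boldsymbol\xi\|-\|\boldsymbol K\|\le\frac{\boldsymbol K\cdot\boldsymbol\xi}{\|\boldsymbol K\|}+\min\left\{\frac{\|\boldsymbol\xi\|^2}{2\|\boldsymbol K\|},\,2\|\boldsymbol\xi\|\right\}.$$
Since $\|\boldsymbol\xi\|\le8+\sum_iA_i$, the mean of the last term tends to zero as $\|\boldsymbol K\|\to\infty$, by dominated convergence. So the drift of $\|\boldsymbol K\|$ is finite everywhere and uniformly negative outside a finite set. By Foster's criterion (see [9]), the chain almost surely enters a positive recurrent class. It is therefore stable.

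Finally, simulate $\pi^\circ$ and delete its dummy tokens. Keep the supports, regard the owners of deleted tokens as listeners, and drop packets left without tokens. Each control becomes a control with a common support, or an idle slot in which the transmitter draws $\mathcal S$ itself. By (P2), deletion commutes with packet movement. This defines a policy in $\Pi$ whose backlog is at most that of $\pi^\circ$. ∎

## V. Outer bounds

**Lemma 3.** *If $\pi^*$, $\pi^\circ$ or any policy in $\Pi$ is stable, then $\rho(\boldsymbol\lambda)\le1$.*

*Proof.* By symmetry, consider the ordering $1,2,3,4$. Call a token of user $i$ *leading* if $i$ is the first user in its support. By (1), a slot carries at most one leading token.

Every arriving token is leading. By (P1), a leading token of user $i$ remains in the system, and remains leading, until it is sent in a slot where $\mathcal S$ meets $\{1,\dots,i\}$. Let $T_i(n)$ be the expected number of the first $n$ slots that carry a leading token of user $i$. The expected number of arrivals delivered to $i$ in the first $n$ slots is then at most $(1-\epsilon^i)T_i(n)$.

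Under stability, the number of these deliveries divided by $n$ tends to $\lambda_i$ in probability. It is bounded by 1, so it also converges in mean. Hence

$$
\liminf_{n\to\infty}\frac{T_i(n)}n\ge\frac{\lambda_i}{1-\epsilon^i}. \tag{3}
$$

Now use $\sum_iT_i(n)\le n$. ∎

The corresponding bound for arbitrary codes is proved in the Appendix.

**Lemma 4.** *Let $\delta=\log_2(1+2^{-qL})$. Then $\mathcal C_{\rm std}\subseteq L\,\mathcal C_u$ and $\mathcal C_{\rm ext}\subseteq(L+\delta/q)\,\mathcal C_u$.*

## VI. The stability region for 4 users

### A. Equal rates

**Lemma 5.** *For $\boldsymbol\lambda=(1,1,1,1)$, there are weights $\psi_I\ge0$ on the full controls that satisfy (2) with equality.*

*Proof.* We choose the weights level by level, symmetrically in the users. Let $x_w$ be the total weight of the full controls on one set of size $w$. At level 1, take $x_1=1/(1-\epsilon^4)$.

Fix a set $\mathcal W$ of size $w\in\{2,3,4\}$. Consider a queue with support $\mathcal W$ and listener set $\mathcal L$ of size $\ell$. Let $y_\ell$ be the total weight to be given to the controls that use it. By (P2), a packet is placed in this queue in two ways for each nonempty $\mathcal J\subseteq\mathcal L$, of size $j$:

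- A full control on $\mathcal W-\mathcal J$ is used and $\mathcal S=\mathcal L$, which has probability $q^\ell\epsilon^{4-\ell}$.
- A packet with support $\mathcal W$ and listeners $\mathcal J$ is sent and $\mathcal J\cup\mathcal S=\mathcal L$, which has probability $q^{\ell-j}\epsilon^{4-\ell}$.

Equality in (2) therefore reads

$$
y_\ell=\epsilon^{4-\ell}\sum_{j=1}^{\ell}\binom{\ell}{j}\left(q^\ell x_{w-j}+q^{\ell-j}y_j\right),\qquad 1\le\ell\le w-1. \tag{4}
$$

The coefficient of $y_\ell$ on the right is $\epsilon^{4-\ell}<1$, so (4) determines nonnegative numbers $y_1,\dots,y_{w-1}$ in turn.

We claim that $y_{w-1}\ge y_1$. Put $z=qx_{w-1}+y_1$. Dropping nonnegative terms from (4) gives, for the indices that occur,
$$y_1=\epsilon^3z,\qquad(1-\epsilon^2)\,y_2\ge2q\epsilon^2z,\qquad(1-\epsilon)\,y_3\ge3q\epsilon\,y_2.$$
Since $1-\epsilon^2\le2q$, we get $y_2\ge\epsilon^2z\ge y_1$ and $y_3\ge3\epsilon^3z\ge y_1$. This proves the claim.

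A full control on $\mathcal W$ is a partition of $\mathcal W$ into at least two blocks. Assign weights as follows.

- Each partition into two blocks gets weight $y_\ell$, where $\ell$ is the smaller block size.
- If $w\ge3$, the partition into singletons gets weight $y_{w-1}-y_1\ge0$.
- All other partitions get weight zero.

A queue with at least two destinations lies in just one partition of the first two kinds. Since $w\le4$, its $\ell$ listeners form a block of the smaller size, so it gets weight $y_\ell$. A queue with one destination has $w-1$ listeners and gets weight $y_1+(y_{w-1}-y_1)=y_{w-1}$. Thus every queue gets its required weight. ∎

### B. Arbitrary rates

**Lemma 6.** *For every $\boldsymbol\lambda\ge\boldsymbol0$, system (2) has a solution with $\sum_I\phi_I\le\rho(\boldsymbol\lambda)$.*

*Proof.* Number the users so that $\lambda_1\ge\dots\ge\lambda_4$. For a full control $I$ on $\mathcal W$, put
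$$\boxed{\phi_I=\lambda_{\min\mathcal W}\,\psi_I.}$$
Consider the equality of Lemma 5 for a queue with support $\mathcal W$. Its right side and its arrival term are now multiplied by $\lambda_{\min\mathcal W}$. Every other nonzero term comes from a control on some $\mathcal U\subseteq\mathcal W$, and is multiplied by $\lambda_{\min\mathcal U}\le\lambda_{\min\mathcal W}$. Hence (2) holds.

Let $t_i$ be the total $\psi$-weight of the full controls on sets with minimum $i$. Add the equalities of Lemma 5 over all queues that have $i$ both as a destination and as the minimum of their support. A full control on a set with minimum $i$ takes exactly one packet from these queues. It puts one back exactly when $\mathcal S$ misses $\{1,\dots,i\}$. No other full control takes from them or adds to them. So $t_i=1+\epsilon^it_i$, and
$$\sum_I\phi_I=\sum_i\lambda_it_i=\sum_i\frac{\lambda_i}{1-\epsilon^i}\le\rho(\boldsymbol\lambda).\qquad∎$$

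### C. The main result

**Theorem 1** ([1, Theorem 4]). *For four users and i.i.d. erasures with $0\le\epsilon<1$:*

1. *$\mathcal R_\Pi=\mathcal C_u$.*
2. *The policies $\pi^*$ and $\pi^\circ$, which use only controls in $\mathcal I_0$, have stability region $\mathcal C_u$.*
3. *$\mathcal C_{\rm std}=L\,\mathcal C_u$.*
4. *$\mathcal C_{\rm std}\subseteq\mathcal C_{\rm ext}$, and each point of $\mathcal C_{\rm ext}$ exceeds some point of $\mathcal C_{\rm std}$ by at most $\delta=\log_2(1+2^{-qL})<1$ bit in each coordinate.*

*Proof.* Lemmas 2 and 6 give stability when $\rho(\boldsymbol\lambda)<1$, and Lemma 3 excludes it when $\rho(\boldsymbol\lambda)>1$. This proves 1 and 2.

For 3, let $\rho(\boldsymbol\lambda)<1$. Run $\pi^\circ$, which never idles, for $n$ slots with Bernoulli arrivals generated from a shared seed. The users can follow the queues from the feedback, so they decode by Lemma 1. Then resend the undelivered native packets uncoded. By stability, $\sqrt n$ further slots suffice with probability tending to 1. Fixing a good seed for each $n$ and taking closures gives $L\,\mathcal C_u\subseteq\mathcal C_{\rm std}$. Lemma 4 gives the reverse inclusion.

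For 4, the inclusion is clear. By Lemma 4, a point of $\mathcal C_{\rm ext}$ has the form $(L+\delta/q)\boldsymbol\lambda$ with $\boldsymbol\lambda\in\mathcal C_u$. Since $\lambda_i\le q$, it exceeds $L\boldsymbol\lambda$ by at most $\delta$ in each coordinate. ∎

The statement in [1] ends by recalling that the capacity region of the extended BEC, in packets per slot, equals the stability region under arbitrary coding. This is the published result of [8, Section VI]. It does not concern XOR coding, and we quote it as [1] does.

The gap written as $O(2^{-L})$ in [1] refers to the bound $\rho(\boldsymbol R)\le L+\Gamma2^{-L/\Gamma}$ on $\mathcal C_{\rm ext}$, where $\Gamma=\sum_{k=1}^4(1-\epsilon^k)^{-1}$. Lemma 4 implies that bound. Indeed, $1-\epsilon^k\le kq$ gives $\Gamma>2/q$, so
$$\delta/q\le(2/q)\,2^{-qL}\le\Gamma\,2^{-L/\Gamma}.$$
The Appendix also shows that $\delta$ cannot be reduced.

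## VII. An implementation issue: empty queues

The text before Algorithm 1 in [1] asks that all queues of the chosen control be nonempty. The proof in [1] does not impose this: it gives positive weight to the control $\{Q_1^2,Q_2^1\}$ even when $\lambda_2=0$. The following example, which is not needed for Theorem 1, shows that the requirement cannot be combined with the restriction to $\mathcal I_0$.

**Example 1.** Let $0<\epsilon<1$, and choose $a$ so that $\rho(a,a,a,0)=1$. Suppose that policies in $\Pi$ using only $\mathcal I_0$ are stable along a sequence of rates tending to $(a,a,a,0)$. Call a kind of slot *rare* if its upper expected frequency tends to zero along this sequence.

By (3), slots without a leading token are rare for every ordering that puts user 4 last. Orderings that begin with 2 and with 3 show that slots using $Q_1^2$ alone, or $Q_{12}^{34}$ alone, are rare. Every other control in $\mathcal I_0$ that uses $Q_{12}^{34}$ carries a token of user 4, and such slots have frequency at most $\lambda_4/q$. So service of $Q_{12}^{34}$ is rare.

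On the other hand, $Q_1^2$ is fed at rate $\lambda_1q\epsilon^3/(1-\epsilon^4)$. By stability, the control $\{Q_1^2,Q_2^1\}$ has frequency bounded away from zero. Each use of it feeds $Q_{12}^{34}$ with probability $q^2\epsilon^2$, which contradicts the stability of that queue.

The cause is that $\mathcal I_0$ omits the control $\{Q_{12}^{34},Q_3^{124}\}$. Policy $\pi^\circ$ obtains its effect through a dummy token for user 4.

## VIII. Conclusions

The optimality of the XOR scheme of [1] for four users rests on the inequality $y_{w-1}\ge y_1$. It says that, at equal rates, there are enough single-destination packets to partner the packets that have a single listener. Unequal rates then follow by scaling. For five users, the analogue of (4) at level 3 gives $y_2/y_1\to2/3$ as $\epsilon\to1$, so this construction does not extend to all erasure probabilities.

## Appendix: Proof of Lemma 4

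Consider codes of length $n$ with vanishing error probability, for independent uniform messages $M_k$ of rates $R_k$. Let $X_t$ be the input in slot $t$, and let $F_t$ indicate that the slot is not idle. Draw $\mathcal S_t$ in idle slots as well.

Let $Y_{k,t}$ consist of $\mathcal S_t$, $F_t$ and, if $\mathcal S_t$ meets $\{1,\dots,k\}$, also $X_t$. Then $Y_k^n=(Y_{k,1},\dots,Y_{k,n})$ determines everything that user $k$ observes, whether or not the feedback is public. Put $G_{k,t}=(M_1,\dots,M_k,Y_k^{t-1})$, and let $G_{0,t}$ be constant. The pair $(M_{<k},Y_k^{t-1})$ determines $G_{k-1,t}$.

Fano's inequality, the chain rule and the fact that conditioning reduces entropy give

$$
\begin{aligned}
nR_k-o(n)&\le I(M_k;Y_k^n\mid M_{<k})\\
&=\sum_t\left[H(Y_{k,t}\mid M_{<k},Y_k^{t-1})-H(Y_{k,t}\mid G_{k,t})\right]\\
&\le\sum_tI(G_{k,t};Y_{k,t}\mid G_{k-1,t}).
\end{aligned}
$$

Fix $t$ and omit it from the notation. Since $\mathcal S$ is independent of $(X,G_4)$,

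$$
\frac{I(G_k;Y_k\mid G_{k-1})}{1-\epsilon^k}=I(G_k;X\mid G_{k-1})+\frac{\epsilon^k}{1-\epsilon^k}\,I(G_k;F\mid G_{k-1}).
$$

Use $\epsilon^k/(1-\epsilon^k)\le\epsilon/q$ and sum over $k$ by the chain rule. With $\theta=\Pr(F=1)$ and $h$ the binary entropy function, the sum is at most

$$
H(X)+\frac\epsilon qH(F)\le\frac{\theta qL+h(\theta)}q\le\frac{\log_2(1+2^{qL})}q=L+\frac\delta q.
$$

On the standard channel $\theta=1$, and the bound is $L$. Sum over $t$, divide by $n$ and let $n\to\infty$. This bounds $\sum_kR_k/(1-\epsilon^k)$ as claimed, and the other orderings follow by symmetry. ∎

For a single user, the capacity of the extended channel is $\max_\theta[\theta qL+h(\theta)]=qL+\delta$, against $qL$ for the standard channel. So the gap in Theorem 1 is attained.

## References

[1] S. Athanasiadou, M. Gatzianas, L. Georgiadis and L. Tassiulas, "Stable XOR-based policies for the broadcast erasure channel with feedback," arXiv:1211.5358.

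[2] M. Gatzianas, L. Georgiadis and L. Tassiulas, "Multiuser broadcast erasure channel with feedback — capacity and algorithms," *IEEE Trans. Inf. Theory*, vol. 59, no. 9, pp. 5779–5804, 2013.

[3] C.-C. Wang, "On the capacity of 1-to-$K$ broadcast packet erasure channels with channel output feedback," *IEEE Trans. Inf. Theory*, vol. 58, no. 2, 2012.

[4] L. Georgiadis and L. Tassiulas, "Broadcast erasure channel with feedback — capacity and algorithms," in *Proc. NetCod*, 2009.

[5] S. Athanasiadou, M. Gatzianas, L. Georgiadis and L. Tassiulas, "XOR-based encoding with instantaneous decoding for the broadcast erasure channel with feedback: the three-user case," *IEEE Trans. Wireless Commun.*, 2014, doi:10.1109/TWC.2014.2328331.

[6] G. S. Paschos, L. Georgiadis and L. Tassiulas, "Scheduling with pairwise XORing of packets under statistical overhearing information and feedback," *Queueing Systems*, 2012, doi:10.1007/s11134-012-9301-2.

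[7] A. Ghorbel, M. Kobayashi and S. Yang, "Content delivery in erasure broadcast channels with cache and feedback," arXiv:1602.04630.

[8] L. Georgiadis, G. S. Paschos, L. Libman and L. Tassiulas, "Minimal evacuation times and stability," *IEEE/ACM Trans. Netw.*, 2015; arXiv:1211.4660.

[9] L. Tassiulas and A. Ephremides, "Stability properties of constrained queueing systems and scheduling policies for maximum throughput in multihop radio networks," *IEEE Trans. Autom. Control*, vol. 37, no. 12, pp. 1936–1948, 1992.
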